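\documentclass[reqno]{amsart}
\usepackage{amssymb, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}

\title[Burgess' bounds]{Burgess' bounds with composite moduli and no epsilon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a non-principal character modulo $q$. Burgess proved that the sum of $\chi$ over any interval of length $N$ is $\ll N^{1-1/r}q^{(r+1)/(4r^2)+\eps}$, provided that $r=2$ or $q$ is cube-free. Kerr, Punch and Trudgian recently obtained this bound with $\eps=0$ for prime $q$. We show that $\eps=0$ is admissible for every modulus when $r=2$, and for every cube-free modulus when $r\geq 3$, with no restriction on the interval.
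\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\chi$ be a non-principal Dirichlet character modulo $q$. For integers $M$ and $N\geq 1$ write $S_\chi(M,N)=\sum_{M<n\leq M+N}\chi(n)$. This sum has absolute value at most $N$, and it is $O(\sqrt q\log q)$ by the P\'olya--Vinogradov inequality. Burgess \cite{B62,B63} improved on both estimates for intermediate $N$. For integers $r\geq2$ he proved that
\begin{equation}\label{burgess}
S_\chi(M,N)\ll_r N^{1-1/r}q^{(r+1)/(4r^2)}f(q),
\end{equation}
where $f(q)=\log q$ if $q$ is prime, and $f(q)\ll_{r,\eps}q^\eps$ if $r=2$ or $q$ is cube-free. He later \cite{B86} obtained $f(q)\ll_\eps q^\eps$ for $r=3$ and all $q$.

For prime $q$, the power of $\log q$ was lowered by Friedlander and Iwaniec \cite{FI}, by Kerr, Shparlinski and Yau \cite{KSY}, and by de la Bret\`eche, Munsch and Tenenbaum \cite{BMT}. Kerr, Punch and Trudgian \cite[Theorem 1.1]{KPT} then reached $f(q)=1$, with an explicit constant, for $M=0$ and $N\leq q^{1/2+1/(4r)}$.

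For composite $q$, the factor $f(q)$ has been made explicit by Jain-Sharma, Khale and Liu \cite{JKL}, by Hasanalizade et al.\ \cite{HLMMT}, and by Punch \cite{Punch}. It is unbounded in all of these works, and the logarithm is not the main loss. Weil's bound costs a constant for each of the $\omega(q)$ primes dividing $q$, and the product of these constants can be as large as $\exp(c\log q/\log\log q)$. Further losses come from the divisor function $\tau(q)$ and from $q/\varphi(q)$. Our main result removes all of them.

We call the prime powers $p^k\,\|\,q$ the \emph{components} of $q$. The \emph{cube-full part} of $q$ is the product of the components with $k\geq3$.

\begin{theorem}\label{main}
Let $r\geq2$ be an integer and let $\chi$ be a primitive character modulo $q>1$. If $r\geq3$, suppose that the cube-full part of $q$ is at most $q^{1/(3r)}$. Then, for all integers $M$ and $N\geq1$,
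$$|S_\chi(M,N)|\leq C(r)\,N^{1-1/r}q^{(r+1)/(4r^2)},$$
where $C(r)$ is effectively computable and depends only on $r$.
\end{theorem}

\begin{remark}
For prime $q$ and $M=0$ this is the bound of \cite{KPT}, for all $N$ but without a numerical constant. For $M=0$, methods based on $L$-functions give smaller exponents. Petrow and Young \cite[Theorem 1.6]{PY} obtain $N^{1/2}q^{11/64+\eps}$, and the zero-free half-plane of \cite{OAI} gives $N^{7/8}q^\eps$, as noted in \cite[\S4]{KPT}. Those estimates do not extend to intervals in arbitrary position, which are our concern here.
\end{remark}

\begin{corollary}\label{cor}
For every non-principal character $\chi$ to any modulus $q$,
$$S_\chi(M,N)\ll N^{1/2}q^{3/16},$$
with an absolute implied constant. If $q$ is cube-free, then \eqref{burgess} holds with $f(q)=1$ for every $r\geq 2$.
\end{corollary}

\begin{proof}
Let $\chi$ be induced by the primitive character $\chi^*$ modulo $q^*$. Detecting the condition $(n,q/q^*)=1$ with the M\"obius function bounds $|S_\chi(M,N)|$ by at most $\tau(q/q^*)$ sums of $\chi^*$, each over at most $N$ consecutive integers. Apply Theorem \ref{main} to these, and use $\tau(q/q^*)\ll_r(q/q^*)^{(r+1)/(4r^2)}$.
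\end{proof}

The proof of Theorem \ref{main} depends on how much of $q$ is made up of small components. If their product is not too large, we estimate the corresponding complete sums in mean square over the shifts, so that Weil's constants are paid only for a bounded number of primes. Otherwise $q$ has a divisor of a convenient size. We then difference to that modulus, as in the $q$-analogue of van der Corput's method of Heath-Brown \cite{HB} and Graham and Ringrose \cite{GR}, and save a power of $q$. For $r\geq3$ the differencing takes place inside Burgess' moment. It also gives the following improvement in the exponent.

\begin{theorem}\label{power}
Let $r\geq4$ be even, and let $\chi$ be a primitive character modulo $q=mq'>1$, where $(m,q')=1$, $q'$ is cube-free and $m\leq q^{1/(2r)}$. If $N\leq q^{\frac14+\frac1{4r}+\frac1{4(r-1)}}$, then
$$S_\chi(M,N)\ll_{r,\eps}N^{1-1/r}q^{(r+1)/(4r^2)+\eps}\,m^{-1/(4r^2)}.$$
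\end{theorem}

The upper limit on $N$ is the point at which $r-1$ becomes a better choice than $r$ in \eqref{burgess}.

In \S\ref{prelim} we collect a counting lemma and estimates for complete sums. Theorems \ref{main} and \ref{power} are proved in \S\ref{proof}. In \S\ref{further} we describe what is left open.

\section{Preliminary lemmas}\label{prelim}

We write $e(z)=e^{2\pi iz}$ and $\varrho(q)=\varphi(q)/q$. Implied constants may depend on $r$, on $\eps$, and on the integer $s$ below, which is always at most $r+1$. The value of $\eps>0$ may change from line to line. We often use
\begin{equation}\label{gcd}
\sum_{1\leq t\leq T}(t,q)\leq \tau(q)T,
\end{equation}
and, for any set $J$ of consecutive integers,
\begin{equation}\label{sieve}
\#\{n\in J:(n,q)=1\}=\varrho(q)|J|+O(q^\eps).
\end{equation}

Our first lemma adapts \cite[Lemma 2.2]{KPT} to composite moduli and shifted intervals. The idea of avoiding the logarithm by taking a moment of order less than $2$ is due to \cite{KPT}, where it is combined with \cite[Lemma 6.2]{Bagger}.

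\begin{lemma}\label{count}
Let $1\leq A\leq N$ and $AN\leq q$. Let $\cA\subseteq[1,A]$ be a non-empty set of integers coprime to $q$, and let $g\geq0$ be a function on $\Z/q\Z$. Then, for every integer $s\geq2$,
$$\Bigg(\frac1{|\cA|N}\sum_{a\in\cA}\ \sum_{M<n\leq M+N}g(\bar an)\Bigg)^{2s}\ll\frac{A}{|\cA|^2N}\sum_{x\bmod q}g(x)^{2s}.$$
\end{lemma}

\begin{proof}
Let $\nu(x)$ count the points $(a,n)$ in the range of summation with $n\equiv ax\pmod q$. These points have distinct first coordinates, since $N\leq q$. They lie in a lattice of determinant $q$, and any three of them span a triangle of area less than $AN/2\leq q/2$. Hence they are collinear.

If $\nu(x)\geq\Delta+1$, where $\Delta\geq1$, then the two closest points differ by a vector $(u,v)$ with $1\leq u\leq A/\Delta$, $|v|\leq N/\Delta$ and $ux\equiv v\pmod q$. For a given $u$, this is possible for at most $2N/\Delta+(u,q)\leq3N/\Delta$ values of $x$. Since also $\sum_x\nu(x)=|\cA|N$, we find that
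$$\#\{x:\nu(x)\geq\Delta\}\ll\min\big(|\cA|N/\Delta,\ AN/\Delta^2\big)\qquad(\Delta\geq1).$$
Put $\alpha=2s/(2s-1)\in(1,2)$. Summing over dyadic values of $\Delta$ gives
$$\sum_x\nu(x)^\alpha\ll|\cA|N\,(A/|\cA|)^{\alpha-1},$$
and the lemma follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{roots}
Let $Q(x)=ux^2+vx+w\in\Z[x]$ and $\Delta=v^2-4uw$. Then $Q$ has at most $8(\Delta,p^{2j})^{1/2}$ roots modulo $p^j$.
\end{lemma}

\begin{proof}
Dividing out powers of $p$, we may suppose that $p\nmid(u,v,w)$. If $p\nmid\Delta$, Hensel's lemma gives at most two roots. If $p$ divides both $\Delta$ and $u$, there are none. If $p\nmid u$, each root satisfies $(2ux+v)^2\equiv\Delta\pmod{p^j}$. The map $x\mapsto 2ux+v$ is then at most two-to-one, and $\Delta$ has at most $4(\Delta,p^j)^{1/2}$ square roots.
\end{proof}

We turn to complete sums. Let $f_1,f_2\in\Z[x]$ be monic of degree $s$. We need two cases of Weil's bound \cite{Weil} (see also \cite{CP}). If $\chi$ is non-principal modulo $p$ and $f_1f_2$ has a simple root modulo $p$, then for every integer $l$,
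\begin{equation}\label{weil1}
\sum_{x\bmod p}\chi(f_1(x))\bar\chi(f_2(x))e(lx/p)\ll p^{1/2}.
\end{equation}
If $p>s$, and $g\in\Z[x]$ has degree less than $s$ and is non-zero modulo $p$, then
\begin{equation}\label{weil2}
\sum_{x\bmod p,\ p\nmid f_1(x)}e\big(g(x)\overline{f_1(x)}/p\big)\ll p^{1/2}.
\end{equation}

Now let $\chi$ be primitive modulo $p^k$, where $k\geq2$. The $p$-adic logarithm is an isometric isomorphism from $1+2p\Z_p$ to $2p\Z_p$. This gives Postnikov's formula: there is an integer $\lambda$, coprime to $p$, such that $\chi(z)=e(\lambda p^{-k}\log z)$ for $z\in1+2p\Z_p$. Put
$$\Phi(x)=\chi(f_1(x))\bar\chi(f_2(x))e(lx/p^k),\qquad W=\lambda(f_1'f_2-f_1f_2')+lf_1f_2.$$
Call $x$ \emph{regular} if $p\nmid f_1(x)f_2(x)$. The next lemma is a form of the usual stationary phase estimate; compare \cite[\S12.3]{IK}.

\begin{lemma}\label{phase}
Suppose that $W=p^{k-n}W_0$, where $W_0\in\Z[x]$ and $2\leq n\leq k$. Let $R\geq1$ bound the number of regular roots of $W_0$ modulo $p^j$ for each $1\leq j\leq n/2$. Then
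$$\sum_{x\bmod p^k}\Phi(x)\ll R\,p^{k-\lfloor n/2\rfloor}.$$
If $W_0'(x)\notin2p\Z_p$ for every regular $x$ with $p\mid W_0(x)$, then the sum is $\ll p^{k-n/2}$.
\end{lemma}

\begin{proof}
Let $x$ be regular, and let $w_0,w_1,\ldots\in\Z_p$ be the Taylor coefficients of $W_0/(f_1f_2)$ at $x$. For $y\in2p\Z_p$, Postnikov's formula gives
$$\Phi(x+y)=\Phi(x)\,e\Big(p^{-n}\sum_{i\geq1}w_{i-1}y^i/i\Big).$$

If $p\geq5$, split the sum into classes modulo $p^j$, where $j=\lfloor n/2\rfloor$. For $p^j\mid y$ the terms with $i\geq3$ may be dropped. The sum over the class of $x$ therefore vanishes unless $p^j\mid W_0(x)$. In that case it has absolute value at most $p^{k-j}$. If moreover $p\nmid W_0'(x)$, then $p\nmid w_1$ and its absolute value is $p^{k-n/2}$; for odd $n$ this is the evaluation of a quadratic Gauss sum.

If $p\leq3$, take $j=\lceil n/2\rceil+1$ instead. Only the linear term remains, so a class contributes only if $p^{n-j}\mid W_0(x)$. The whole sum is then $\ll Rp^{k-n/2}$.

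Under the hypothesis on $W_0'$, Hensel's lemma allows us to take $R\ll1$. Both assertions follow.
\end{proof}

For $\bb=(b_1,\dots,b_{2s})\in\Z^{2s}$ we now take $f_1(x)=\prod_{i\leq s}(x+b_i)$ and $f_2(x)=\prod_{i>s}(x+b_i)$. Given a primitive character $\chi$ modulo $q$, define
$$K_q(\bb)=\sum_{x\bmod q}\chi(f_1(x))\bar\chi(f_2(x)),\qquad P_i=\prod_{j\neq i}(b_j-b_i).$$
If $q=mq'$ with $(m,q')=1$, then $K_q=K_mK_{q'}$, where the sums on the right are formed with the primitive factors of $\chi$. The following is a version of Burgess' estimate for $K_q$. It matters for us that the gcd appears to a power less than $1$.

\begin{lemma}\label{point}
Let $s\geq2$, and suppose that $s=2$ or $q$ is cube-free. There is a constant $c_s$ such that, for each $i$,
$$|K_q(\bb)|\leq c_s^{\omega(q)}q^{1/2}(P_i,q)^{1/2}.$$
\end{lemma}

\begin{proof}
We may assume that $q=p^k$. For $k=1$, use \eqref{weil1} if $p\nmid P_i$, and the trivial bound otherwise.

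Let $k\geq2$, and let $n\geq0$ be least such that $f_2-f_1=p^{k-n}g$ with $g\in\Z[x]$. Evaluating at $-b_i$ shows that $p^{k-n}\mid P_i$. It therefore suffices to prove that $K_q\ll p^{k-n/2}$. This is trivial if $n=0$, or if $n\leq2$ and $p\leq s$. In the remaining cases $g$ is non-zero modulo $p$ and has degree less than $s$, and we put $W_0=\lambda(f_1'g-f_1g')$.

If $n=1$, the summand at a regular point is $\bar\chi(1+p^{k-1}g(x)\overline{f_1(x)})$. Since $z\mapsto\bar\chi(1+p^{k-1}z)$ is a non-trivial additive character modulo $p$, the bound follows from \eqref{weil2}.

If $n=2$, then $W_0$ is non-zero modulo $p$. Indeed, if $g$ has leading term $ux^d$ modulo $p$, then $W_0$ has leading coefficient $\lambda(s-d)u$, and $p>s$. So Lemma \ref{phase} applies with $R\ll1$.

If $n\geq3$, then $s=2$ and $W_0'=2\lambda g$. Suppose that $p$ divides both $W_0(x)$ and $g(x)$ at a regular point. Then $p\mid g'(x)$, which is impossible because $\deg g\leq1$ and $g$ is non-zero modulo $p$. Hence the second part of Lemma \ref{phase} applies.
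\end{proof}

In mean square there is no loss for each prime, and no condition on the modulus.

\begin{lemma}\label{mean}
For $s\geq2$ and any primitive character modulo $m$,
$$m^{-2s}\sum_{\bb\bmod m}|K_m(\bb)|^2\ll m\varrho(m)^{2s}.$$
\end{lemma}

\begin{proof}
For primitive $\chi$, the sum $\sum_{b\bmod m}\chi(x+b)\bar\chi(y+b)$ equals the Ramanujan sum $\mathfrak c_m(x-y)$. The left side is therefore
$$\sum_{x,y\bmod m}\Big|\frac{\mathfrak c_m(x-y)}m\Big|^{2s}=m\varrho(m)^{2s}\prod_{p\mid m}\big(1+(p-1)^{1-2s}\big),$$
and the product is bounded.
\end{proof}

\section{Epsilon-free Burgess}\label{proof}

Fix $r\geq2$, and let $\chi$ be primitive modulo $q$. We may assume that $q$ is large in terms of $r$. Put
$$\eta=\frac1{8r^2},\qquad\beta_r=\frac14+\frac1{4r}+\frac1{4(r-1)}.$$
Call a component of $q$ \emph{small} if it is at most $q^\eta$. Let $\kappa$ be the cube-full part of $q$ if $r\geq3$, and let $\kappa=1$ if $r=2$. Let $q_0$ be the product of $\kappa$ and the small components not dividing $\kappa$.

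When $q_0$ is not too large, we have a moment bound with no loss.

\begin{lemma}\label{moment}
Suppose that $\kappa\leq q^{1/(3r)}$ and $q_0\leq q^{5/(6r)}$. If $B=\lceil q^{1/(2r)}\rceil$, then
$$\sum_{x\bmod q}\Big|\sum_{1\leq b\leq B}\chi(x+b)\Big|^{2r}\ll\varrho(q)^2q^{1/2}B^{2r}.$$
\end{lemma}

\begin{proof}
We have $\kappa\leq B^{2/3}$ and $q_0\leq B^{5/3}$, and each small component is at most $B^{1/8}$. Starting from $\kappa$, multiply by the other components of $q_0$ until the product exceeds $B^{5/6}$ or none are left. Call the result $m_1$, and put $m_2=q_0/m_1$ and $m_3=q/q_0$. These three numbers are pairwise coprime, and
$$m_1,m_2\leq B^{23/24},\qquad\omega(m_3)\leq1/\eta.$$
Lemma \ref{point}, with $s=r$, applies to the moduli $m_3$ and $m_2m_3$.

The moment equals the sum of $K_q(\bb)$ over $\bb\in[1,B]^{2r}$. A tuple with $P_i=0$ for all $i$ has at most $r$ distinct entries. For each $x$ there are $O(\varrho(q)B)$ values of $b$ with $\chi(x+b)\neq0$, by \eqref{sieve}. These tuples therefore contribute $O(q\varrho(q)^rB^r)$, which is acceptable. By symmetry, it remains to sum $|K_q(\bb)|$ over tuples with $P_1\neq0$. We classify them according to $d=(P_1,m_3)$.

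First fix $d\leq B^{1/24}$. We can write $d=d_2\cdots d_{2r}$ with $d_j\mid b_j-b_1$. Thus $\bb$ lies in one of at most $\tau_{2r-1}(d)d^{2r-1}$ classes modulo $d$, where $\tau_{2r-1}(d)$ is the number of such factorisations. For $i=1,2$ we have $dm_i\leq B$, so each class modulo $dm_i$ contains at most $(2B/(dm_i))^{2r}$ tuples. By the Cauchy--Schwarz inequality and Lemma \ref{mean}, the sum of $|K_{m_1}K_{m_2}|$ over one class modulo $d$ is
$$\ll(B/d)^{2r}q_0^{1/2}\varrho(q_0)^r.$$
As $\omega(m_3)$ is bounded, we have $K_{m_3}\ll(dm_3)^{1/2}$ and $\varrho(q_0)\ll\varrho(q)$. The tuples with $d\leq B^{1/24}$ thus contribute
$$\ll\varrho(q)^rq^{1/2}B^{2r}\sum_{d\mid m_3}\frac{\tau_{2r-1}(d)}{d^{1/2}}\leq\varrho(q)^rq^{1/2}B^{2r}\prod_{p\mid m_3}\big(1-p^{-1/2}\big)^{1-2r}.$$
This is acceptable, again because $\omega(m_3)$ is bounded.

Now let $\mathcal E$ be the set of tuples with $P_1\neq0$ and $d>B^{1/24}$. For each of them, some difference $b_j-b_1$ is a multiple of a divisor $t>B^{1/(48r)}$ of $m_3$. The number of elements of $\mathcal E$ in any class modulo $m_1$ is therefore
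$$\ll\Big(\frac B{m_1}\Big)^{2r-1}\sum_{\substack{t\mid m_3\\ t>B^{1/(48r)}}}\Big(\frac B{m_1t}+1\Big)\ll q^\eps\Big(\frac B{m_1}\Big)^{2r}B^{-1/(48r)}.$$
By Lemma \ref{mean}, it follows that $\sum_{\mathcal E}|K_{m_1}|^2\ll q^\eps m_1B^{2r-1/(48r)}$. By Lemma \ref{point} and \eqref{gcd}, we also have $\sum_{\mathcal E}|K_{m_2m_3}|^2\ll q^\eps m_2m_3B^{2r}$. Hence $\mathcal E$ contributes $O(q^{1/2+\eps}B^{2r-1/(96r)})$, which is acceptable for small $\eps$.
\end{proof}

The next two lemmas are used when $q_0$ is large. The first is an estimate of the type introduced by Heath-Brown \cite{HB}. We include a proof because we need it for an arbitrary cofactor $q'$.

\begin{lemma}\label{vdc}
If $q=mq'$ with $(m,q')=1$, and $N\leq q'$, then
$$|S_\chi(M,N)|^2\ll q^\eps N\big(m+\sqrt{q'}\big).$$
\end{lemma}

\begin{proof}
Let $\chi'$ be the factor of $\chi$ modulo $q'$, and put
$$G(t,l)=\sum_{x\bmod q'}\chi'(x+mt)\bar\chi'(x)e(lx/q').$$
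Split $S_\chi(M,N)$ into classes modulo $m$, apply the Cauchy--Schwarz inequality, and complete the resulting sums modulo $q'$. This gives
\begin{equation}\label{complete}
|S_\chi(M,N)|^2\ll mN+m\sum_{1\leq t<N/m}\ \sum_{|l|\leq q'/2}\min\Big(\frac N{q'},\frac1{|l|}\Big)|G(t,l)|.
\end{equation}
Since $|G(t,0)|=|\mathfrak c_{q'}(mt)|\leq(t,q')$, the terms with $l=0$ contribute $O(q^\eps N)$.

Let $p^k\,\|\,q'$. The factor of $G(t,l)$ at $p$ is a sum of the same form modulo $p^k$, with $l$ replaced by $l'\equiv l\,\overline{q'/p^k}$. If $k\geq2$, the polynomial in Lemma \ref{phase} is $W=l'x(x+mt)-\lambda mt$, with discriminant $\Delta=mtl'(mtl'+4\lambda)$. We claim that this factor is $\ll p^{k/2}(\Delta,p^k)$. For $p\nmid\Delta$ this is the second part of Lemma \ref{phase}, with $n=k$. For $p\mid\Delta$ it follows from the first part and Lemma \ref{roots}. The claim also holds for $k=1$, with $\lambda=1$, by \eqref{weil1} and the trivial bound.

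By the Chinese remainder theorem, there is thus an integer $\mu$, coprime to $q'$ and independent of $t$ and $l$, such that
$$G(t,l)\ll q^\eps\sqrt{q'}\min\Big\{\sqrt{q'},\ \big(tl(tl+4\mu),q'\big)\Big\}.$$
For $d\mid q'$, the condition $d\mid n(n+4\mu)$ confines $n$ to $O(q^\eps)$ classes modulo $d$, by Lemma \ref{roots}. Grouping terms according to $n=tl$, we find for $q'/N\leq L\leq q'$ that
$$\frac mL\sum_{1\leq t<N/m}\ \sum_{1\leq|l|\leq L}|G(t,l)|\ll q^\eps\frac{m\sqrt{q'}}L\Big(\frac{LN}m+\sqrt{q'}\Big)\leq q^\eps N\big(\sqrt{q'}+m\big).$$
We insert this in \eqref{complete} and sum over $L=2^jq'/N$.
\end{proof}

\begin{lemma}\label{paired}
Let $s\geq2$ be even, let $\chi'$ be primitive modulo a cube-free number $q'$, and suppose that $(m,q')=1$ and $B\geq m$. Put
$$D(x)=\sum_{\substack{1\leq b,b'\leq B,\ b\neq b'\\ b\equiv b'\ (\mathrm{mod}\ m)}}\chi'(x+b)\bar\chi'(x+b').$$
Then
$$\Big(\frac m{B^2}\Big)^s\sum_{x\bmod q'}|D(x)|^s\ll(q')^\eps\Big(\frac{q'm^{s/2}}{B^s}+\sqrt{q'}\Big).$$
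\end{lemma}

\begin{proof}
Since $D(x)$ is real, $\sum_x|D(x)|^s$ is the sum of $K_{q'}(\bb)$ over those $\bb\in[1,B]^{2s}$ with $b_i\equiv b_{s+i}\pmod m$ and $b_i\neq b_{s+i}$ for $1\leq i\leq s$.

If every $P_i$ vanishes, then $\bb$ has at most $s$ distinct entries. Each class modulo $m$ that occurs contains at least two of them, so at most $s/2$ classes occur. There are thus $O(m^{s/2}(B/m)^s)$ such tuples, and the bound $|K_{q'}|\leq q'$ gives the first term.

Otherwise we may assume by symmetry that $P_1\neq0$. Lemma \ref{point} then gives
$$K_{q'}(\bb)\ll(q')^{1/2+\eps}\prod_{j\geq2}(b_j-b_1,q')^{1/2}.$$
Fix $b_1$. By \eqref{gcd}, the factor with $j=s+1$ sums to $O(\tau(q')B/m)$. For $2\leq j\leq s$, the inequality $2\sqrt{uv}\leq u+v$ and \eqref{gcd} show that the product of the factors with indices $j$ and $s+j$ sums to $O(\tau(q')B^2/m)$. Summing over $b_1$ gives the second term.
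\end{proof}

We now shift by products, following \cite{FI} and \cite[Theorem 12.6]{IK}. Among all pairs $(M,N)$ with $1\leq N\leq q^{\beta_r}$, fix one that maximises $|S_\chi(M,N)|/N^{1-1/r}$. To prove either theorem in this range of $N$, it suffices to do so for this pair. Write
$$|S_\chi(M,N)|=\delta N,\qquad\delta=q^{-\sigma},\qquad N=q^\beta,$$
so that $\sigma\geq0$. For $1\leq h\leq N/16$, maximality gives
$$|S_\chi(M+h,N)-S_\chi(M,N)|\leq2(h/N)^{1-1/r}\delta N\leq\delta N/2.$$
Given a positive integer $B\ll Nq^{-\eta}$, let $A=\lfloor N/(16B)\rfloor$, and let $\cA$ be the set of integers in $[1,A]$ coprime to $q$. Then $|\cA|\gg\varrho(q)A$ by \eqref{sieve}. Averaging over $h=ab$ yields
\begin{equation}\label{shift}
\frac\delta2\leq\frac1{|\cA|N}\sum_{a\in\cA}\ \sum_{M<n\leq M+N}\Big|\frac1B\sum_{1\leq b\leq B}\chi(n+ab)\Big|.
\end{equation}

\begin{lemma}\label{gain}
Let $r\geq3$, and let $s$ be even with $2\leq s\leq r+1$. Suppose that $q=mq'$, where $(m,q')=1$, $q'$ is cube-free and $m=q^\theta$. Put
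$$\gamma=\max\Big(\frac{1-\theta}{2s},\ \frac\theta2+2\sigma\Big).$$
If $\gamma+\theta/2\leq\beta-\eta$, then the pair fixed above satisfies $\delta^{2s}N^2\ll q^{1/2+\gamma+\eps}$.
\end{lemma}

\begin{proof}
Take $B=\lceil16q^{\gamma+\theta/2}\rceil$ in \eqref{shift}. Then $B\geq16m/\delta^2$ and $B^s\geq m^{s/2}\sqrt{q'}$. The factor of $\chi(n+ab)$ modulo $m$ depends only on $b$ modulo $m$. Hence, with $x\equiv\bar an\pmod{q'}$, the Cauchy--Schwarz inequality gives
$$\Big|\frac1B\sum_{1\leq b\leq B}\chi(n+ab)\Big|\leq\frac{\sqrt{m(B+D(x))}}B\leq\frac\delta4+\frac{\sqrt{m|D(x)|}}B.$$
As $\beta_r<1/2$, we have $AN\leq N^2/m\leq q'$. We may therefore apply Lemma \ref{count} modulo $q'$, followed by Lemma \ref{paired}, to obtain $\delta^{2s}\ll q^\eps\sqrt{q'}/(AN)$. The result follows, since $AN\gg N^2/B$ and $B\sqrt{q'}\ll q^{1/2+\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
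We first show that the pair fixed above satisfies
\begin{equation}\label{goal}
\delta^{2r}N^2\ll q^{1/2+1/(2r)}.
\end{equation}
We may suppose that $\delta^{2r}N^2\geq q^{1/2+1/(2r)}$. Since $\beta\leq\beta_r$, this gives
\begin{equation}\label{range}
\beta\geq\frac14+\frac1{4r}+r\sigma,\qquad\sigma\leq\frac1{4r(r-1)}.
\end{equation}

\emph{Case 1: $q_0\leq q^{5/(6r)}$.} Take $B=\lceil q^{1/(2r)}\rceil$, which is $\ll Nq^{-\eta}$ by \eqref{range}. Then $AN\leq q^{2\beta_r-1/(2r)}\leq q$. Applying Lemmas \ref{count} and \ref{moment} to \eqref{shift}, we get
$$\delta^{2r}\ll\frac{\varrho(q)^2q^{1/2}}{\varrho(q)^2AN}\ll\frac{Bq^{1/2}}{N^2},$$
which is \eqref{goal}.

\emph{Case 2: $q_0>q^{5/(6r)}$ and $r=2$.} Here $\eta=1/32$, and some product $m$ of small components satisfies $q^{1/3-1/32}\leq m\leq q^{1/3}$. As $N\leq q^{5/8}\leq q/m$, Lemma \ref{vdc} gives $\delta^2N\ll q^{1/3+1/64+\eps}$. This implies \eqref{goal}, because $1/3+1/64<3/8$.

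\emph{Case 3: $q_0>q^{5/(6r)}$ and $r\geq3$.} Choose an even integer $s$ and a number $\theta_0$ from the table below. Multiplying $\kappa$ by further small components, one at a time, we reach a number $m=q^\theta$ with $\theta_0\leq\theta\leq\theta_0+\eta$. Then $q'=q/m$ is cube-free and coprime to $m$. The last two columns give upper bounds for
$$X=\frac{1-\theta}{2s}+2(s-r)\sigma\qquad\text{and}\qquad Y=\frac{\theta_0}2+2(s-r+1)\sigma,$$
where we use \eqref{range} in the first row.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cc|cc}
&s&\theta_0&X&Y\\\hline
r\text{ even}&r&\frac1{2r}&\frac1{2r}-2\eta&\frac1{4r}+\frac1{2r(r-1)}\\
r\text{ odd},\ \sigma\leq\eta&r+1&\frac1{2r}&\frac1{2r+2}+2\eta&\frac1{4r}+4\eta\\
r\text{ odd},\ \sigma>\eta&r-1&\frac5{6r}&\frac1{2r}+\frac1{12r(r-1)}-2\eta&\frac5{12r}
\end{array}$$
Since $r\geq3$, every row has $X\leq\frac1{2r}-\eta$ and $Y\leq\frac5{12r}\leq\frac1{2r}-\frac32\eta$. Hence, with $\gamma$ as in Lemma \ref{gain},
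\begin{equation}\label{margin}
\gamma+2(s-r)\sigma\leq\max(X,Y+\eta/2)\leq\frac1{2r}-\eta.
\end{equation}
As $\theta\leq1/r$ and $s\geq r-1$, we deduce from \eqref{range} and \eqref{margin} that
$$\gamma+\theta/2\leq1/r+2\sigma-\eta\leq\beta-\eta.$$
Lemma \ref{gain} and \eqref{margin} now give $\delta^{2r}N^2\ll q^{1/2+1/(2r)-\eta+\eps}$, and \eqref{goal} follows.

This proves the theorem for $N\leq q^{\beta_r}$. Now let $M$ be arbitrary and $N>q^{\beta_r}$. For $r=2$, put $H=\lfloor q^{5/8}\rfloor$. By what we have just proved,
$$S_\chi(M,N)=\frac1H\sum_{1\leq h\leq H}S_\chi(M+h,N)+O(H^{1/2}q^{3/16}).$$
On expanding $\chi$ in additive characters, the average is seen to be
$$\ll q^{-1/2}\sum_{1\leq l\leq q/2}\min\Big(N,\frac ql\Big)\min\Big(1,\frac q{lH}\Big)\ll q^{1/2}\log\frac{2N}H\ll N^{1/2}q^{3/16}.$$
For $r\geq3$ we use induction on $r$. The hypothesis on $q$ is inherited by $r-1$, and $N\geq q^{\beta_r}$ is equivalent to
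$$N^{1-1/(r-1)}q^{r/(4(r-1)^2)}\leq N^{1-1/r}q^{(r+1)/(4r^2)}.$$
Every $\eps$ above can be chosen in terms of $r$, and all the constants are effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Write $m=q^\theta$, so that $\theta\leq1/(2r)\leq 1/8$. We must show that the maximising pair satisfies $\delta^{2r}N^2\ll q^{1/2+(1-\theta)/(2r)+\eps}$. We may suppose that $\beta\geq\frac14+\frac{1-\theta}{4r}+r\sigma$. Since $\beta\leq\beta_r$ and $r\geq4$, it follows that
$$\frac\theta2+2\sigma\leq\frac1{4r}+\frac1{2r(r-1)}+\frac\theta{2r^2}\leq\frac{83}{192r}<\frac{1-\theta}{2r}.$$
Take $s=r$ in Lemma \ref{gain}. Then $\gamma=(1-\theta)/(2r)$ and $\gamma+\theta/2\leq3/16\leq\beta-\eta$, so the lemma gives the required bound.
\end{proof}

\section{Potential improvements}\label{further}

The statement one would most like is \eqref{burgess} with $f(q)=1$ for every $q$ and every $r$. We have proved this for $r=2$. For $r\geq3$ we fall short when the cube-full part of $q$ is large. The obstacle is that Lemma \ref{point} fails for $s\geq3$ and $q=p^3$: a degenerate critical point of $f_1/f_2$ can make $|K_q(\bb)|$ about $p^2$, even when the $b_i$ are distinct modulo $p$. One would have to count such tuples in a box whose side is much smaller than $p$. For $r=3$, Burgess \cite{B86} overcomes this at the cost of a factor $q^\eps$, which we have not been able to remove.

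Our constant $C(r)$ is very large, because divisor functions are absorbed into small powers of $q$. For moduli of moderate size, the explicit bounds of \cite{HLMMT,JKL,KPT,Punch} will be better. A numerically useful version of Corollary \ref{cor} would be of interest.

Finally, the Cauchy--Schwarz inequality in Lemma \ref{moment} should waste a constant factor at each small prime. This suggests that one might take $f(q)=c^{\omega(q)}$ for some $c=c(r)<1$. We have not proved this.

\end{document}
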